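\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\crit}{{\operatorname{crit}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\U}{{\rm U}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}

\title[Critical points by comparison with quadrics]{Counting critical points of random holomorphic sections by comparison with quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baugher's theorem that a random holomorphic section of $\ocal(N)\to\CP^m$ has on average $2(m+1)(N-1)^{m+1}/((m+2)N-2)$ critical points of minimal Morse index, and that for $N>2$ the average decreases as the index grows. We compare degree $N$ with degree $2$, where there is exactly one critical point of each index, and finish with a volume-preserving flow on symmetric matrices. The proof uses no joint eigenvalue density and evaluates no matrix integral. The same comparison yields Baugher's asymptotic results for general K\"ahler manifolds.
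\end{abstract}

\maketitle

\section{Introduction}

Douglas, Shiffman and Zelditch \cite{DSZ1,DSZ2,DSZ3} studied the critical points of Gaussian random holomorphic sections as a model for the vacua of string theory. Their conjectures on how the expected number of these points depends on the dimension and on the Morse index were settled by Baugher \cite{Ba}. The aim of this note is to prove his results more simply.

We know of two earlier proofs of his main theorem, which concerns $\CP^m$. Baugher starts from a formula of \cite{DSZ2}, itself obtained from the Itzykson--Zuber integral and iterated residues. He evaluates it at the minimal index by Selberg's integral and compares the other indices by changes of variables. Garcia \cite{Ga}, following the treatment of spherical spin glasses in \cite{ABC}, found a shorter route. Starting from the Kac--Rice formula, he uses the Jacobian of the Takagi factorization to pass to the eigenvalue density of a Wishart matrix. He then absorbs the Kac--Rice determinant into a larger Vandermonde determinant, identifies the constant by Selberg's integral, and integrates the density to find the law of the least eigenvalue.

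Here everything after the Kac--Rice formula is replaced by two observations. First, the Kac--Rice integrand depends on the degree only through a constant and an exponential weight, so it can be read off from degree $2$, where the critical points are known. Second, the antiholomorphic vector field $\frac12\bar A^{-1}$ on symmetric matrices preserves volume and moves all eigenvalues of $AA^*$ at unit speed.

\subsection{Background}

Let $(L,h)$ be a positive Hermitian line bundle over a compact complex manifold $M$ of dimension $m\ge1$, with the K\"ahler form given by its curvature. A random section $s\in H^0(M,L^N)$ is a combination of an $L^2$-orthonormal basis with independent standard complex Gaussian coefficients. We write $Crit(s)$ for the set where $\nabla s=0$, with $\nabla$ the Chern connection. The Morse index of such a point is its index as a critical point of $\log\|s\|^2$. The expected number of critical points of index $q$, for $m\le q\le 2m$, is denoted by $\ncal^\crit_{N,q,h}$, and the sum over $q$ by $\ncal^\crit_{N,h}$.

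On $\CP^m$ we take $L=\ocal(1)$ with the Fubini--Study metric. Up to a constant factor, which does not affect critical points,
\begin{equation}\label{ensemble}
s(Z)=\sum_{|\alpha|=N}\binom{N}{\alpha}^{1/2}c_\alpha Z^\alpha,
\qquad \|s\|^2=\frac{|s(Z)|^2}{|Z|^{2N}},\qquad Z\in\C^{m+1}\setminus\{0\},
\end{equation}
with independent standard complex Gaussians $c_\alpha$. The law of $s$ is $\U(m+1)$-invariant.

We quote three results. The first is the Kac--Rice formula with weights \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW}. It is stated there for bounded continuous weights, and extends to Borel weights because both sides are locally finite measures in $(s,z)$; see also \cite[\S4]{St}.

\begin{theo}\label{KR}
Let $F_s:\R^d\to\R^d$ be a smooth map depending linearly on a finite-dimensional Gaussian vector $s$, and suppose that $F_s(z)$ has a density $p_z$ for every $z$. Then for every Borel function $\Phi\ge0$,
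\[
\E\sum_{z:\,F_s(z)=0}\Phi(s,z)=\int_{\R^d}p_z(0)\,
\E\Big[\Phi(s,z)\,|\det dF_s(z)|\ \Big|\ F_s(z)=0\Big]\,dz .
\]
\end{theo}

The second is Takagi's factorization \cite[Corollary 4.4.4]{HJ}. Here $\sym(n,\C)$ is the space of complex symmetric $n\times n$ matrices.

\begin{theo}\label{Takagi}
For every $A\in\sym(n,\C)$ there is $U\in\U(n)$ such that $U^TAU$ is diagonal, with the nonnegative square roots of the eigenvalues of $AA^*$ on the diagonal.
\end{theo}

The third \cite[Corollary 1.4]{DSZ2} defines the constants that appear in Theorems \ref{b0q} and \ref{Conj}. It is not used for Theorem \ref{CPm}.

\begin{theo}\label{DSZ}
There are constants $b_{0q}(m)$, depending only on $m$ and $q$, such that for every $(L,h)\to M$ as above
\[
\ncal^\crit_{N,q,h}=n_q(m)\,c_1(L)^mN^m+O(N^{m-1}),\qquad n_q(m):=\frac{\pi^m}{m!}\,b_{0q}(m).
\]
\end{theo}

\subsection{Results}

The next three statements are Theorems 1.4--1.6 of \cite{Ba}. The first is the main one.

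\begin{theo}\label{CPm}
For $m\ge1$ and $N\ge2$,
\[
\ncal^\crit_{N,m,h}(\CP^m)=\frac{2(m+1)(N-1)^{m+1}}{(m+2)N-2}.
\]
If $N>2$, then $\ncal^\crit_{N,q+1,h}(\CP^m)<\ncal^\crit_{N,q,h}(\CP^m)$ for $m\le q<2m$, and
\[
\frac{2(m+1)(N-1)^{m+1}}{(m+2)N-2}<\ncal^\crit_{N,h}(\CP^m)<\frac{2(m+1)^2(N-1)^{m+1}}{(m+2)N-2}.
\]
If $N=2$, then $\ncal^\crit_{N,q,h}(\CP^m)=1$ for $m\le q\le 2m$.
\end{theo}

The proof is in \S\ref{S2}. It passes through the identity \eqref{key}, which is due to Garcia \cite[Theorem 4.1]{Ga}, and its local computation is the standard one found in \cite{DSZ2,Ga}. Our contribution is to derive \eqref{key} from the case $N=2$ and to prove Lemma \ref{flow} by a flow. The count for $N=2$ appears in \cite{Ba} as a consequence of the integral formulas, whereas here it is the input. The exponential law in Lemma \ref{flow} is known from the eigenvalue density \cite{Ed}, \cite[\S5.2]{Ga}, \cite[Appendix A]{CK}; we know of no reference for the proof given here.

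For general manifolds there is an integral formula for the leading coefficient. Put $\De(t)=\prod_{i<j}|t_i-t_j|$, and let $Y_p$ be the set of $t\in\R^m$ with $t_1>\dots>t_p>0>t_{p+1}>\dots>t_m$.

\begin{theo}\label{b0q}
For $m\le q\le 2m$,
\[
b_{0q}(m)=\frac{2^{(m^2+m+2)/2}}{\pi^m(m+2)\prod_{j=1}^{m-1}j!}
\int_{Y_{2m-q}}\De(t)\,e^{(m+2)\min(t_m,0)}\prod_{j=1}^m|t_j|e^{-t_j}\,dt .
\]
\end{theo}

The size of these coefficients is controlled as follows.

\begin{theo}\label{Conj}
Let $n(m)=\sum_{q=m}^{2m}n_q(m)$, so that $\ncal^\crit_{N,h}\sim n(m)\,c_1(L)^mN^m$. Then
\[
n_m(m)=2\,\frac{m+1}{m+2},\qquad
n_{q+1}(m)\le\Big(\frac{2m-q}{2m-q+1}\Big)^2n_q(m)\quad(m\le q<2m),
\]
and
\[
2\,\frac{m+1}{m+2}<n(m)\le\frac{2m+3}{3}.
\]
Both weak inequalities are strict for $m\ge2$ and are equalities for $m=1$.
\end{theo}

In \cite{Ba} these inequalities are stated as strict in every dimension. The exception is needed, since $n_1(1)=4/3$ and $n_2(1)=1/3$. Theorems \ref{b0q} and \ref{Conj} are proved in \S\ref{S3} and \S\ref{S4}. Those sections do use the joint eigenvalue density, which follows with its constant from \S\ref{S2} by a short induction. The rescaling of a gap in \S\ref{S4} is Baugher's idea.

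\section{Proof of Theorem \ref{CPm}}\label{S2}

We state three lemmas, deduce the theorem, and then prove the lemmas. Call a random matrix $A\in\sym(n,\C)$ \emph{standard} if its density is proportional to $e^{-\tr AA^*}$. The eigenvalues of $AA^*$ are then almost surely positive and distinct, since the determinant and the discriminant of $AA^*$ are nonzero polynomials in the real coordinates of $A$.

In the chart $Z=(1,z)$ write
\begin{equation}\label{jet}
f(z):=s(1,z)=x+\sqrt N\,y^Tz+\binom N2^{1/2}z^THz+O(|z|^3),\qquad H=H^T.
\end{equation}
By \eqref{ensemble}, $x\in\C$, $y\in\C^m$ and $H\in\sym(m,\C)$ are independent standard Gaussians. Let
\[
u=\frac{N}{2(N-1)}\,|x|^2,\qquad c=1-\frac2N,
\]
and let $\mu=(\mu_1\le\dots\le\mu_m)$ be the eigenvalues of $HH^*$. Then $u$ is exponentially distributed with rate $1+c$. The pair $(u,\mu)$ is unchanged by the stabilizer $\U(1)\times\U(m)$ of the origin. We may therefore attach a pair $(u,\mu)$ to every critical point of $s$, by moving that point to the origin with a unitary map.

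For a Borel function $\phi(u,\mu)\ge0$ define
\begin{equation}\label{J}
J(\phi)=\frac{2^m}{m!}\int_0^\infty e^{-u}\;\E_H\Big[\phi(u,\mu)\prod_{j=1}^m|\mu_j-u|\Big]\,du .
\end{equation}
Note that $J$ does not depend on $N$.

\begin{lem}\label{local}
Almost surely, every critical point of $s$ is nondegenerate and has Morse index $m+\#\{j:\mu_j<u\}$. Moreover,
\begin{equation}\label{weighted}
\E\sum_{Crit(s)}\phi(u,\mu)=\frac{2(N-1)^{m+1}}{N}\,J(e^{-cu}\phi).
\end{equation}
\end{lem}

From now on $\la_0<\dots<\la_m$ are the eigenvalues of $AA^*$ for a standard $A\in\sym(m+1,\C)$.

\begin{lem}\label{quadric}
$\displaystyle J(\phi)=\E\sum_{k=0}^m\phi\big(\la_k,(\la_j)_{j\ne k}\big)$.
\end{lem}

\begin{lem}\label{flow}
$\Prob(\la_0>t)=e^{-(m+1)t}$ for $t\ge0$.
\end{lem}

Let $\phi$ be the indicator of the condition $\#\{j:\mu_j<u\}=k$. Lemmas \ref{local} and \ref{quadric} give
\begin{equation}\label{key}
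\ncal^\crit_{N,m+k,h}(\CP^m)=\frac{2(N-1)^{m+1}}{N}\;\E\,e^{-c\la_k},\qquad 0\le k\le m.
\end{equation}
By Lemma \ref{flow}, $\E\,e^{-c\la_0}=(m+1)/(m+1+c)$, which gives the formula for index $m$. If $N=2$, the right side of \eqref{key} equals $1$. If $N>2$, then $c>0$, so it is positive and strictly decreasing in $k$, because $\la_k<\la_{k+1}$. The sum of these $m+1$ terms therefore lies strictly between the first term and $m+1$ times the first term. This proves the theorem. \qed

\subsection{Proof of Lemma \ref{local}}

Put $b=\sqrt{2N(N-1)}$. In our chart $\nabla s$ is represented by
\[
F(z)=\partial f(z)-\frac{Nf(z)\,\bar z}{1+|z|^2}=\sqrt N\,y+b\,Hz-Nx\,\bar z+O(|z|^2).
\]
Thus the origin is critical exactly when $y=0$. The vector $F(0)$ is independent of $(x,H)$ and has density $(\pi N)^{-m}$ at $0$.

To compute the Jacobian and the index, multiply $s$ by a unimodular constant so that $x\ge0$. Then rotate $z$, using Theorem \ref{Takagi}, so that $H=\diag(\sqrt{\mu_j})$. Now $Nx=b\sqrt u$, and $dF(0)$ acts on the $j$th coordinate by $z_j\mapsto b(\sqrt{\mu_j}\,z_j-\sqrt u\,\bar z_j)$. Hence
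\[
|\det dF(0)|=b^{2m}\prod_{j=1}^m|\mu_j-u| .
\]

Apply Theorem \ref{KR} with the weight $\phi(u,\mu)$. Its integrand, as a volume form, does not depend on the coordinates or on the frame used for $\nabla s$. It is therefore a $\U(m+1)$-invariant volume form on $\CP^m$, and its integral is its density at the origin times $\int_{\C^m}(1+|z|^2)^{-m-1}dz=\pi^m/m!$. The left side of \eqref{weighted} thus equals
\[
\frac{\pi^m}{m!}\cdot\frac{b^{2m}}{(\pi N)^m}\int_0^\infty(1+c)\,e^{-(1+c)u}\;
\E_H\Big[\phi(u,\mu)\prod_{j=1}^m|\mu_j-u|\Big]\,du .
\]
Since $b^2/N=2(N-1)$ and $1+c=2(N-1)/N$, this is the right side of \eqref{weighted}.

Taking $\phi$ to be the indicator of $\{u\prod_j(\mu_j-u)=0\}$ shows that almost surely $u>0$ and $\mu_j\ne u$ at every critical point. At such a point, in the coordinates above,
\[
\log\|s\|^2=\log x^2+N\sum_{j=1}^m\Big(\sqrt{\mu_j/u}\;\re (z_j^2)-|z_j|^2\Big)+O(|z|^3).
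\]
The quadratic part is nondegenerate. It is negative in each direction $\im z_j$, and it is negative in the direction $\re z_j$ exactly when $\mu_j<u$. \qed

\subsection{Proof of Lemma \ref{quadric}}

Take $N=2$. Then the right side of \eqref{weighted} is $J(\phi)$, and $u=|x|^2$. By \eqref{jet},
\[
s(Z)=Z^TAZ,\qquad A=\begin{pmatrix}x&y^T/\sqrt2\\ y/\sqrt2&H\end{pmatrix},
\]
and $A$ is standard. The origin is critical exactly when this matrix is block diagonal. Moving any critical point $[Z]$ to the origin, we see that $Z$ is an eigenvector of $A^*A$. As the eigenvalues are distinct, there are at most $m+1$ critical points.

On the other hand, Theorem \ref{Takagi} provides unitary coordinates in which $s=\sum_k\sqrt{\la_k}\,Z_k^2$. In them the $k$th coordinate point is critical, with $u=\la_k$ and $\mu=(\la_j)_{j\ne k}$. These are all the critical points, and \eqref{weighted} becomes the assertion. \qed

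\subsection{Proof of Lemma \ref{flow}}

On the open set $\Omega$ of invertible matrices in $\sym(m+1,\C)$, consider the differential equation
\[
\dot A=X(A):=\tfrac12\bar A^{-1}=\tfrac12(A^*)^{-1}.
\]
The matrix $X(A)$ is symmetric, and along a solution
\[
\frac{d}{dt}(AA^*)=\tfrac12(A^*)^{-1}A^*+\tfrac12AA^{-1}=I .
\]
So $A(t)A(t)^*=A(0)A(0)^*+tI$. On any compact time interval where the right side is positive definite, the solution stays in a compact subset of $\Omega$. It therefore exists, forwards and backwards, for as long as the right side is positive definite. It follows that for $t\ge0$ the time-$t$ map is a diffeomorphism from $\Omega$ onto $\{\la_0>t\}$.

Since $X$ is antiholomorphic, its divergence $2\re\sum_{j\le k}\partial X_{jk}/\partial A_{jk}$ is zero. Hence the time-$t$ map preserves Lebesgue measure. It also adds $(m+1)t$ to $\tr AA^*$, so
\[
\int_{\{\la_0>t\}}e^{-\tr AA^*}dA=e^{-(m+1)t}\int_\Omega e^{-\tr AA^*}dA .
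\]
As $\Omega$ has full measure, the lemma follows. \qed

\section{Proof of Theorem \ref{b0q}}\label{S3}

Apply Theorem \ref{DSZ} to $\ocal(1)\to\CP^m$, for which $c_1(L)^m=1$. Dividing \eqref{key} by $N^m$ and letting $N\to\infty$ gives
\begin{equation}\label{limit}
n_{m+k}(m)=2\,\E\,e^{-\la_k}.
\end{equation}
We also need the classical joint density, which is contained in Lemma \ref{quadric}.

\begin{lem}\label{density}
On the chamber $W=\{0<\la_0<\dots<\la_m\}$, the vector $\la$ has density
\[
\rho_m(\la)=C_m\,\De(\la)\,e^{-\sum_j\la_j},\qquad C_m=\prod_{j=1}^m\frac{2^j}{j!}.
\]
\end{lem}

\begin{proof}
For a $1\times1$ matrix, $\rho_0(\la_0)=e^{-\la_0}$. For $m\ge1$, use Lemma \ref{quadric} with $\phi$ supported in $\{u<\mu_1\}$, so that only the term $k=0$ remains. By induction $\mu$ has density $\rho_{m-1}$, and \eqref{J} shows that $\la$ has density
\[
\frac{2^m}{m!}\,e^{-\la_0}\,\rho_{m-1}(\la_1,\dots,\la_m)\prod_{j=1}^m(\la_j-\la_0)=\rho_m(\la).\qedhere
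\]
\end{proof}

Let $q=m+k$. In the integral $n_q(m)=2\int_We^{-\la_k}\rho_m(\la)\,d\la$ put $u=\la_k$, and let $t_1>\dots>t_m$ be the numbers $\la_j-u$ with $j\ne k$. This substitution preserves volume and takes $W$ to $\{t\in Y_{2m-q},\ u>\max(-t_m,0)\}$. The integrand becomes
\[
2C_m\,e^{-(m+2)u}\,\De(t)\prod_{j=1}^m|t_j|e^{-t_j}.
\]
Integrating in $u$ and multiplying by $m!/\pi^m$ gives the stated formula. \qed

\section{Proof of Theorem \ref{Conj}}\label{S4}

By \eqref{limit} and Lemma \ref{flow}, $n_m(m)=2(m+1)/(m+2)$. All the $n_q(m)$ are positive, so $n(m)>n_m(m)$.

Fix $1\le k\le m$, and put $p=m+1-k$, $\theta=p/(p+1)$ and $g=\la_k-\la_{k-1}$. Define $\la\mapsto\la'$ by subtracting $(1-\theta)g$ from each of the $p$ coordinates $\la_k,\dots,\la_m$. This multiplies the gap $g$ by $\theta$, and fixes $\la_0$ and the other consecutive gaps. It is thus a linear bijection of $W$ with determinant $\theta$. Since $p(1-\theta)=\theta$,
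\[
\la_k'+\sum_j\la_j'=\la_{k-1}+\sum_j\la_j .
\]
One factor of $\De$ is multiplied by $\theta$ and none increases, so $\De(\la')\le\theta\De(\la)$. The factors that decrease are the $\la_j-\la_i$ with $i<k\le j$, and there are $kp$ of them. The inequality is therefore strict for $m\ge2$ and an equality for $m=1$. By Lemma \ref{density},
\[
\E\,e^{-\la_k}=\theta\int_We^{-\la_k'}\rho_m(\la')\,d\la
\le\theta^2\int_We^{-\la_{k-1}}\rho_m(\la)\,d\la=\theta^2\,\E\,e^{-\la_{k-1}} .
\]
With $q=m+k-1$ we have $p=2m-q$, so by \eqref{limit} this is the claimed bound on $n_{q+1}(m)$.

The successive ratios telescope to $n_{m+k}(m)\le\big(\frac{m+1-k}{m+1}\big)^2n_m(m)$. Hence
\[
n(m)\le\frac{2}{(m+1)(m+2)}\sum_{j=1}^{m+1}j^2=\frac{2m+3}{3},
\]
again with equality exactly when $m=1$. \qed

\begin{thebibliography}{DSZ3}

\bibitem[ABC]{ABC} A. Auffinger, G. Ben Arous and J. \v{C}ern\'y, Random matrices and complexity of spin glasses, \emph{Comm. Pure Appl. Math.} 66 (2013), 165--201.

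\bibitem[AW]{AW} J.-M. Aza\"{\i}s and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem[Ba]{Ba} B. Baugher, Asymptotics and dimensional dependence of the number of critical points of random holomorphic sections, arXiv:math-ph/0703076.

\bibitem[C+]{CK} R. C. Chen, Y. H. Kim, J. D. Lichtman, S. J. Miller, S. Sweitzer and E. Winsor, Spectral statistics of non-Hermitian random matrix ensembles, arXiv:1803.08127.

\bibitem[DSZ1]{DSZ1} M. R. Douglas, B. Shiffman and S. Zelditch, Critical points and supersymmetric vacua I, \emph{Comm. Math. Phys.} 252 (2004), 325--358.

\bibitem[DSZ2]{DSZ2} M. R. Douglas, B. Shiffman and S. Zelditch, Critical points and supersymmetric vacua II: Asymptotics and extremal metrics, \emph{J. Differential Geom.} 72 (2006), 381--427; arXiv:math/0406089.

\bibitem[DSZ3]{DSZ3} M. R. Douglas, B. Shiffman and S. Zelditch, Critical points and supersymmetric vacua III: String/M models, \emph{Comm. Math. Phys.} 265 (2006), 617--671.

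\bibitem[Ed]{Ed} A. Edelman, \emph{Eigenvalues and Condition Numbers of Random Matrices}, Ph.D. thesis, MIT, 1989.

\bibitem[Ga]{Ga} X. Garcia, Expected number of critical points of random holomorphic sections over complex projective space, arXiv:1701.06752.

\bibitem[HJ]{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, Cambridge University Press, 1985.

\bibitem[St]{St} M. Stecconi, Kac--Rice formula for transverse intersections, arXiv:2103.10853.

\end{thebibliography}

\end{document}
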